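\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\bS}{\mathbb S^1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fD}{\mathfrak D}
\newcommand{\Lb}{\overline{\mathbb L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}

\title[Double limits of matings]{A double limit theorem for matings of polynomials with Fuchsian groups, in almost every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

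\begin{document}

\begin{abstract}
We prove an almost everywhere analog of Thurston's double limit theorem for the algebraic correspondences that mate polynomials with Fuchsian punctured sphere groups. Fix a mateable polynomial, whose Julia set may be a dendrite, and degenerate the group along a Teichm\"uller ray. For almost every ray, the correspondences converge with no loss of degree. The limit keeps the critical orbit relations of the polynomial, has no accidental parabolics, and has a degenerate end whose ending lamination is that of the ray. Convergence also holds when the polynomial and the group degenerate together.

We first show that the multipliers of the repelling cycles determine a mating to first order. We deduce that, on every holomorphic disk of quasiconformal deformations, the coefficients of the correspondence are quotients of bounded holomorphic functions.
\end{abstract}

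\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fatou proposed that Kleinian groups and rational maps be studied together as algebraic correspondences \cite{Fat29}. Much of the evidence for this proposal comes from matings. Bullett and Penrose combined quadratic polynomials with the modular group \cite{BP94}. The constructions of \cite{MM23,MM25,LLM24} combine genus zero groups with large classes of polynomials. Luo, Mj and Mukherjee have now mated nearly all Fuchsian lattices with polynomials, and have shown that in their framework the result can be algebraic only in genus zero \cite{LMM26d}.

These results are counterparts of simultaneous uniformization. For Kleinian groups, the next two steps concern limits. Bers showed that quasi-Fuchsian groups stay bounded when one of the two surfaces is held fixed \cite{Ber70}. Thurston's double limit theorem controls them when both surfaces degenerate \cite{Thu86}. This paper concerns the second step.

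\subsection*{Degenerating one side}
Let $\mathcal H_d$ be the principal hyperbolic component of degree $d$ polynomials. For fixed $P\in\mathcal H_d$, the matings of $P$ with punctured sphere groups form a precompact family \cite[Theorem~A]{LMM26a}. For closed surfaces, the boundary of the corresponding family contains the matings of $P$ with all Bers boundary groups \cite[Theorem~D]{LMM26d}. In both results the bounded Fatou component of $P$ plays the part of the fixed surface.

A polynomial outside $\mathcal H_d$ is already degenerate. If its Julia set is a dendrite, then no open set keeps its conformal structure as the group varies. Pinching limits were studied by Bullett and Ha\"issinsky \cite{BH07}. We know of no earlier general result on the convergence of matings as the group tends to an ending lamination, either when $P\notin\mathcal H_d$ or when $P$ leaves $\mathcal H_d$. A double limit theorem for matings is asked for in \cite[Question~1.2(8)]{LMM26a}.

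\subsection*{Degenerating both sides}
Let $X$ be a sphere with $k\ge4$ punctures, and put $d=2k-3$. Let $P$ be a degree $d$ polynomial with connected, locally connected Julia set that has a conformal mating with $X$. By \cite[Theorem~1.6]{LLM24}, this includes the polynomials with connected Julia set that are geometrically finite, or periodically repelling and finitely renormalizable. In particular it includes all postcritically finite polynomials of degree $d$.

Let $q\neq0$ be an integrable holomorphic quadratic differential on $X$, and let $X_\tau$, $\tau\in\D$, be its Teichm\"uller disk. Write $\lambda_\theta$ for the measured lamination contracted along the ray $\tau=re^{i\theta}$. Let $\mathfrak C_\tau$ be the correspondence that mates $P$ with $X_\tau$.

\begin{thmx}\label{A}
For almost every $\theta$, the correspondences $\mathfrak C_{re^{i\theta}}$ converge as $r\to1$ to a correspondence of the same bidegree, with the following properties.
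\begin{enumerate}
\item[(i)] \emph{The polynomial survives.} The embeddings of the filled Julia set of $P$ converge on its interior, and on the grand orbits of the critical points and of all but finitely many repelling cycles. Their limit is injective, is conformal on the interior, and carries $P$ to a branch of the limiting mating.
\item[(ii)] \emph{There are no accidental parabolics.} The multipliers of these cycles have finite limits, none of which is a root of unity.
\item[(iii)] \emph{The group side is degenerate, with ending lamination $\lambda_\theta$.} There are pants decompositions $C_n$ of $X$ whose curves converge projectively to $\lambda_\theta$, and whose associated cycles in the limit have multipliers bounded in terms of $k$ alone.
\end{enumerate}
\end{thmx}
\noindent(See Theorems~\ref{limits} and~\ref{end} for the precise statements.)

Property (iii) is the analog of Thurston's definition of a simply degenerate end, with multipliers in place of geodesic lengths. When the Julia set of $P$ is a dendrite, the limits are therefore counterparts of doubly degenerate surface groups.

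The two sides may also move at once. Suppose that $P\in\mathcal H_d$ has a finite attracting fixed point with nonzero multiplier. Let $P_\sigma$, $\sigma\in\D$, be the standard quasiconformal deformation of this multiplier, recalled in \S\ref{end_sec}. Along all radii but one, $P_\sigma$ tends to $\partial\mathcal H_d$.

\begin{cor}\label{both}
For almost every pair $(\alpha,\theta)$, the matings of $P_{re^{i\alpha}}$ with $X_{re^{i\theta}}$ converge as $r\to1$ to a correspondence of the same bidegree, which satisfies \textup{(ii)} and \textup{(iii)}.
\end{cor}

This answers the question of \cite{LMM26a} for almost every pair of directions in these disks.

\subsection*{Bounded type, and rigidity of multipliers}
Both statements follow from one structural fact. A meromorphic function on $\D$ is of \emph{bounded type} if it is a quotient of two bounded holomorphic functions.

\begin{thmx}\label{B}
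On every holomorphic disk of quasiconformal deformations of a mating, the coefficients of the normalized correspondence are of bounded type.
\end{thmx}

Its main ingredient is an infinitesimal form, for matings, of McMullen's theorem on multipliers \cite{McM87}. No exception of Latt\`es type occurs.

\begin{thmx}\label{C}
If a holomorphic deformation of a mating fixes the multipliers of all repelling cycles to first order, then it is, to first order, a M\"obius conjugation.
\end{thmx}
\noindent(See Theorems~\ref{bounded} and~\ref{rigid}.)

\subsection*{Proof techniques and discussions}

\subsubsection*{Multipliers in place of a fixed surface}
Proofs of the double limit theorem use a group acting isometrically on hyperbolic space or on a tree. A mating has no such action. It does have many bounded holomorphic functions on its deformation space, namely the reciprocals of the multipliers of its repelling cycles. Theorem~\ref{C} implies that the coefficients of the correspondence are algebraic over these functions. The theorems of Fatou and Riesz then give convergence and rule out a loss of degree. The use of these two theorems on disks in a Bers slice appears in work of Imayoshi and Shiga \cite{IS88}.

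When $P$ is fixed and its filled Julia set has interior, the area theorem supplies bounded functions directly (Lemma~\ref{koebe}). Theorem~\ref{C} is needed for dendrites, and when the polynomial moves.

\subsubsection*{Homoclinic orbits}
The proof of Theorem~\ref{C} follows the pattern of Sullivan's rigidity theorem for nonlinear repellers \cite{Sul86}. It uses the cycles that shadow a homoclinic orbit, as Eremenko--van Strien \cite{EvS11} and Ji--Xie \cite{JX23} do for rational maps. Here the required nonlinearity comes from a parabolic element of the group.

\subsubsection*{What is not proved}
Thurston's theorem applies to every pair of laminations that fill. Ours applies to almost every direction and does not identify the exceptional ones. We also do not construct a Cannon--Thurston map for the limits. The polynomial and the ending lamination are recognized in the limit only in the sense of (i) and (iii).

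\section{Matings and their deformations}

\subsection{Bowen--Series maps}
Write $X=\D/\Gamma$. Let $\Pi$ be the ideal $(d+1)$-gon of \cite[\S3]{MM23}, a fundamental domain for $\Gamma$, and let $\overline\Pi$ be its closure in $\overline\D$. Let $H_0,\dots,H_d$ be the components of $\D\setminus\overline\Pi$, and put $O_j=\D\setminus\overline{H_j}$. The side pairing $j\mapsto j'$ is realized by generators with $g_j(H_j)=O_{j'}$ and $g_{j'}=g_j^{-1}$. The \emph{Bowen--Series map} $A$ equals $g_j$ on $\overline{H_j}$. We use the following standard properties.

\begin{enumerate}
\item[(B1)] On $\bS$, the map $A$ is an expansive covering of degree $d$. It acts on the vertices of $\Pi$ as an involution. It fixes a vertex $t$ at which the two adjacent generators are parabolic.
\item[(B2)] Every point of $\D$ eventually lands in $\overline\Pi$. For each $j$, every neighborhood of a point of $\bS$ contains the closure of $\beta(O_j)$, for some branch $\beta\in\Gamma$ of some $A^{-n}$ on $O_j$.
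\item[(B3)] Each primitive oriented closed geodesic $c$ is represented by an element $g\in\Gamma$ such that $A^n=g$ near the repelling fixed point $s_c$ of $g$, for some $n\ge1$. Distinct geodesics give distinct points $s_c$.
\end{enumerate}

We also allow $\Pi$ to be the image of such a polygon under an equivariant quasiconformal homeomorphism. This preserves (B1)--(B3). Moving the sides of $\Pi$ only replaces the mating defined below by an analytic continuation of it.

\subsection{Conformal matings}
\begin{defn}
A \emph{conformal mating} of $P$ and $X$ consists of the following data.
\begin{itemize}
\item A partition $\Ch=K\sqcup\cT$, and a conformal isomorphism $\psi:\D\to\cT$ that extends continuously to $\bS$.
\item A continuous map $F:\overline\cD\to\Ch$ that is meromorphic on $\cD=\Ch\setminus\psi(\overline\Pi)$ and satisfies $F\circ\psi=\psi\circ A$.
\item A homeomorphism from the filled Julia set of $P$ onto $K$, conformal on the interior, that conjugates $P$ to $F$.
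\end{itemize}
We require that $\psi|_{\bS}$ correspond to the Carath\'eodory loop of $P$, under a conjugacy between $A$ and $z^d$.
\end{defn}

Put $J=\partial K$, and let $S\subset J$ be the image of the vertices of $\Pi$. Then $K\setminus S\subset\cD$, the sets $K$ and $J$ are completely invariant, and $F$ permutes $S$. Every component of $\cD$ contains some $\psi(H_j)$, and hence meets $J$. The iterated preimages of any point of $J$ are dense in $J$, because this is true for $P$.

\begin{lem}\label{basic}
\begin{enumerate}
\item A cycle in $J\setminus S$ that corresponds to a repelling cycle of $P$ is repelling for $F$. In particular, all but finitely many cycles in $K$ are repelling and lie in $\cD$.
\item Every point of $J$ has a preimage in $J\setminus S$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By (B2), an orbit that stays near the cycle forever lies in $K$. By the conjugacy with $P$, it is then the cycle itself. A non-repelling cycle has other orbits that stay arbitrarily near it. This is clear for an attracting cycle, and is proved in \cite{PM97} for an indifferent one.

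(2) A point outside $S$ has no preimage in $S$. A point of $S$ has exactly one preimage in $S$. That preimage corresponds to a periodic point in the Julia set of $P$, which is not critical. So there is another preimage.
\end{proof}

\subsection{The correspondence}
We use the algebraic description of matings from \cite{MM25} (for $P\in\mathcal H_d$) and \cite{LLM24} (in general).

\begin{theorem}[\cite{MM25,LLM24}]
Let $F$ be a conformal mating. There are a finite disjoint union $W$ of Riemann spheres, a holomorphic involution $\eta$ of $W$, an open set $\fD$ consisting of one Jordan domain in each sphere, and a rational map $R:W\to\Ch$ such that $\eta(\fD)=W\setminus\overline\fD$, the map $R:\fD\to\cD$ is a conformal isomorphism, and
\[
F\circ R=R\circ\eta\quad\text{on }\overline\fD .
\]
\end{theorem}

The correspondence $\mathfrak C$ on $W$ is the curve $R(y)=R(\eta y')$ with the graph of $\eta$ removed. If $\cD$ is connected, then $W$ is a single sphere and $\deg R=d+1$. In general, \cite{LLM24} joins the spheres to form a nodal sphere; we work on its normalization $W$. With $\eta$ fixed, we say that correspondences \emph{converge with the same bidegree} if the maps $R$ converge uniformly to a rational map. The degree of $R$ on each sphere is then preserved.

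\begin{lem}\label{birational}
The map $(R,R\circ\eta)$ is generically injective on each sphere of $W$.
\end{lem}
\begin{proof}
Otherwise, for each $y$ in some open subset of $\fD$, there is a point $y'\notin\partial\fD$ with $y'\ne y$, $R(y')=R(y)$ and $R(\eta y')=R(\eta y)$. Since $R$ is injective on $\fD$, we have $\eta y'\in\fD$. Hence $F$ maps $R(y)$ to $R(\eta y')\in\cD$, and maps that point back to $R(y)$. This is impossible, because $F$ has only finitely many cycles of period at most two in $\cD$.
\end{proof}

\subsection{Deformations}\label{def_sec}
Call a point of $J$ \emph{good} if its orbit avoids $S$ and the critical points of $F$, and lands on a repelling cycle. Each critical orbit meets at most one cycle. So by Lemma~\ref{basic} there is a repelling periodic point $p\in J\setminus S$ all of whose iterated preimages are good.

A \emph{Beltrami disk} is a holomorphic map $\tau\mapsto\mu_\tau$, with $\mu_0=0$, from $\D$ to the open unit ball of $F$-invariant Beltrami coefficients on $\Ch$. The coefficient $R^*\mu_\tau$ is then $\eta$-invariant. Let $\phi_\tau$ and $\widetilde\phi_\tau$ solve the Beltrami equations for $\mu_\tau$ on $\Ch$ and for $R^*\mu_\tau$ on $W$. We normalize them as follows.
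\begin{itemize}
\item The map $\phi_\tau$ fixes three chosen good points.
\item The map $\widetilde\phi_\tau$ preserves each sphere, commutes with $\eta$, and fixes a finite set $Y$ pointwise. The set $Y$ has one point, not fixed by $\eta$, in each $\eta$-invariant sphere. It has three points in one sphere of each pair exchanged by $\eta$. Its points are non-critical $R$-preimages of good points.
\end{itemize}
An $\eta$-invariant holomorphic vector field on $W$ vanishes at the fixed points of $\eta$. So if it also vanishes on $Y$, then it is zero.

Put $F_\tau=\phi_\tau\circ F\circ\phi_\tau^{-1}$ and $R_\tau=\phi_\tau\circ R\circ\widetilde\phi_\tau^{-1}$. The rational map $R_\tau$ depends holomorphically on $\tau$. The map $F_\tau$ is the mating of the deformed polynomial with the deformed surface, and $(R_\tau,\eta)$ is its algebraic description. Repelling cycles of $F$ stay repelling for $F_\tau$. For $z\in\Ch$ and $y\in W$ we write $z(\tau)=\phi_\tau(z)$ and $y(\tau)=\widetilde\phi_\tau(y)$.

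The family in Theorem~\ref{A} is obtained by taking $\mu_\tau=\tau\mu_q$, where $\mu_q$ is the lift of $\bar q/|q|$ on $\cT$, and is zero on $K$.

\section{Rigidity of multipliers}

Let $F$ be a conformal mating. In this section $F_\e$ is an arbitrary holomorphic deformation of $F=F_0$. This means that, near each compact subset of $\cD$, the map $F_\e(z)$ is defined for small $\e$ and is holomorphic in $(\e,z)$. A dot denotes the derivative at $\e=0$. Each good point $z$ has a local continuation $z_\e$, given by the implicit function theorem.

\begin{theorem}\label{rigid}
Suppose that the multiplier $\Lambda$ of every repelling cycle in $\cD$ satisfies $\dot\Lambda=0$. Then there is a holomorphic vector field $v$ on $\Ch$ such that
\[
\dot F=v\circ F-F'v\quad\text{on }\cD .
\]
Moreover, $\dot z=v(z)$ for every good point $z$.
\end{theorem}

Let $V_n$ be the derivative of the iterate $F_\e^n$ at $\e=0$. By the chain rule, $V_{n+m}=V_m\circ F^n+((F^m)'\circ F^n)V_n$. We have to solve the equations
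\begin{equation}\label{coh}
v\circ F^n=V_n+(F^n)'v .
\end{equation}

\subsection{Homoclinic germs}
Let $p$ be as in \S\ref{def_sec}, with period $\ell$ and multiplier $\rho$. Choose linearizing maps $\Psi_\e$ on a small disk $B$ centered at $0$, holomorphic in $\e$, so that
\[
F_\e^\ell\circ\Psi_\e(\zeta)=\Psi_\e(\rho_\e\zeta).
\]
Put $\Psi=\Psi_0$ and $U=\Psi(B)$. By hypothesis, $\dot\rho=0$.

Suppose that $z\in U\setminus\{p\}$ and $F^n(z)=p$. The associated \emph{homoclinic germ} at $0$ is
\[
h_\e=\Psi_\e^{-1}\circ F_\e^{-n}\circ\Psi_\e ,
\]
where we use the continuation of the inverse branch that takes $p$ to $z$. We have $h(0)\ne0$ and $h'(0)\neq0$.

\begin{lem}\label{alpha}
For each homoclinic germ $h$, there is a constant $\alpha(h)$ such that $\dot h=\alpha(h)\,(h-\zeta h')$.
\end{lem}
\begin{proof}
For large $m$, the map $\rho^{-m}h$ has a fixed point $\zeta_m\neq0$, and $\zeta_m\to0$. The point $\Psi(\zeta_m)$ is fixed by $F^{n+\ell m}$, with multiplier $\rho^m/h'(\zeta_m)$. It is therefore repelling, and its cycle lies in $\cD$. The hypothesis gives
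\[
\dot h'(\zeta_m)+h''(\zeta_m)\,\dot\zeta_m=0 .
\]
Differentiate the fixed point equation, and substitute $\rho^{-m}=\zeta_m/h(\zeta_m)$. This shows that $\dot\zeta_m$ is the value of $\zeta\dot h/(h-\zeta h')$ at $\zeta_m$. Hence
\[
\dot h'\,(h-\zeta h')+\zeta h''\,\dot h=0
\]
at all the points $\zeta_m$, and so identically. Since $(h-\zeta h')'=-\zeta h''$, the quotient $\dot h/(h-\zeta h')$ is constant.
\end{proof}

\begin{lem}\label{nonlinear}
Some homoclinic germ is not affine.
\end{lem}
\begin{proof}
Choose $s\in\bS$ with $\psi(s)=p$, and a disk $N$ about $s$ with $\psi(N\cap\overline\D)\subset U$. Put $u=\Psi^{-1}\circ\psi$. This function is continuous on $N\cap\overline\D$, and is holomorphic and injective on $N\cap\D$.

Let $t$ be the fixed vertex in (B1). On a one-sided neighborhood $I$ of $t$ in $\bS$, the map $A$ equals a parabolic element $\gamma$, and $\gamma^{-1}(I)\subset I$. Choose $t'\in N\cap\bS$ with $A^l(t')=t$ for some $l$. On a one-sided neighborhood $I'$ of $t'$, the map $A^l$ equals an element $\delta\in\Gamma$ with $\delta(I')\subset I$. The parabolic element $\gamma'=\delta^{-1}\gamma^{-1}\delta$ fixes $t'$, and
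\[
A^{l+1}\circ\gamma'=A^l\quad\text{on }I'.
\]
Note that $\psi(t')\ne p$, since the orbit of $\psi(t')$ meets $S$.

Take a small disk $N'$ about $t'$, and a point $s_1\in N'\cap I'$ with $A^n(s_1)=s$ and $n\ge l$. The orbits of $s_1$ and $\gamma's_1$ avoid the vertices of $\Pi$. So $A^{n+1}\circ\gamma'=A^n$ near $s_1$ in $\overline\D$. Let $h_1$ and $h_2$ be the homoclinic germs associated with $(\psi(s_1),n)$ and $(\psi(\gamma's_1),n+1)$. Then
\[
u\circ\gamma'=h_2\circ h_1^{-1}\circ u\quad\text{near }s_1\text{ in }\D .
\]
Suppose that $L=h_2\circ h_1^{-1}$ is affine. Then $u\circ\gamma'=L\circ u$ on all of $N'\cap\D$. For $\zeta$ in a small horodisk at $t'$, we obtain
\[
L^m(u(\zeta))=u(\gamma'^m\zeta)\longrightarrow u(t')\quad\text{as }m\to\pm\infty .
\]
An orbit of an affine map that converges in $\C$ in both directions is constant. This contradicts the injectivity of $u$.
\end{proof}

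\begin{lem}\label{same}
The constant $\alpha(h)$ does not depend on $h$.
\end{lem}
\begin{proof}
Let $h_1$ be any homoclinic germ, and let $h_2$ be one that is not affine. Put $\alpha_i=\alpha(h_i)$ and $y=\rho^{-m}h_2$. For large $m$, the composition $h=h_1\circ y$ is again a homoclinic germ. By Lemma~\ref{alpha} and the chain rule,
\[
\dot h=\alpha_1\,(h-\zeta h')+(\alpha_2-\alpha_1)\,h_1'(y)\,(y-\zeta y').
\]
Suppose that $\alpha_1\ne\alpha_2$. Applying Lemma~\ref{alpha} to $h$, we find constants $c_m$ with
\[
h_1'(y)\,(h_2-\zeta h_2')=c_m\,(h-\zeta h').
\]
As $m\to\infty$, we have $y\to0$ and $h\to h_1(0)\ne0$ uniformly near $0$. So $h_2-\zeta h_2'$ is constant. Thus $h_2''=0$, a contradiction.
\end{proof}

Let $\alpha$ be the common value, and replace $\Psi_\e(\zeta)$ by $\Psi_\e(e^{\alpha\e}\zeta)$. Then $\dot h=0$ for every homoclinic germ. Put $v_0=\dot\Psi\circ\Psi^{-1}$ on $U$. Differentiating the identity $F_\e^n\circ\Psi_\e\circ h_\e=\Psi_\e$ gives
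\begin{equation}\label{local}
v_0\circ F^n=V_n+(F^n)'v_0\quad\text{near every }z\in U\text{ with }F^n(z)=p .
\end{equation}
For $z=p$, this follows instead from $\dot\rho=0$.

\subsection{From a local to a global vector field}
We will use the following \emph{descent principle}. Let $f:\Omega'\to\Omega$ be a proper holomorphic map with $\Omega$ connected, and let $w$ be a holomorphic vector field along $f$. Suppose that $w=v\circ f$ on the full preimage of a nonempty open set, for some vector field $v$ on that set. Then $w=v\circ f$ everywhere, for a holomorphic vector field $v$ on $\Omega$. Indeed, the branches of $w\circ f^{-1}$ all agree by the identity theorem, and they are bounded near the critical values.

Let $U_n$ be the set of $z\in U$ such that $z,\dots,F^{n-1}(z)$ lie in $\cD$. On $U_n$, put
\[
w_n=V_n+(F^n)'v_0 .
\]

\begin{lem}\label{nearJ}
There is a holomorphic vector field $v$ on a neighborhood of $J$ such that $w_n=v\circ F^n$ near $U_n\cap J$ for every $n$. It satisfies \eqref{coh} near every point of $J$ whose first $n$ orbit points lie in $\cD$.
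\end{lem}
\begin{proof}
Let $x\in J$. By Lemma~\ref{basic}(2) and the density of preimages, we can write $x=F^n(z)$ with $z\in U_n\cap J$. Take a small disk $\Omega$ about $x$, and let $\Omega'\subset U_n$ be the component of its preimage that contains $z$. Choose $x'\in\Omega$ with $F^m(x')=p$ for some $m$. Apply \eqref{local}, with $n+m$ in place of $n$, at each preimage of $x'$ in $\Omega'$. It shows that, near each of these points,
\[
w_n=\left(\frac{v_0\circ F^m-V_m}{(F^m)'}\right)\circ F^n .
\]
By descent, $w_n=v\circ F^n$ on $\Omega'$ for a holomorphic vector field $v$ on $\Omega$.

The expression in parentheses does not involve $z$ or $n$. So two choices of $(z,n)$ give the same germ of $v$ at $x$. One choice serves for all points of $J\cap\Omega$. Hence the germs fit together on a neighborhood of $J$. The last assertion follows from the chain rule for $V_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
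We extend $v$ first to $\cT$, and then to $\Int K$.

\smallskip\noindent\textbf{The tiling set.}
For each $j$, use (B2) to choose a branch $\beta$ of some $A^{-n}$ on $O_j$ such that $\psi(\overline{\beta(O_j)})\subset U$. The map $F^n$ takes $\psi(\beta(O_j))$ conformally onto $\psi(O_j)$. So the equation $v_j\circ F^n=w_n$ defines a holomorphic vector field $v_j$ on $\psi(O_j)$.

Let $\zeta$ be an interior point of the arc $\bS\cap\partial O_j$ with $\psi(\zeta)\notin S$. By Lemma~\ref{nearJ}, $v_j=v$ at the images of the points of $\D$ near $\zeta$. For $i\ne j$, the set $O_i\cap O_j$ is connected, and there is a point $\zeta$ that serves for both indices. So the fields $v_j$ fit together on $\cT$. The resulting field agrees with $v$ on an open subset of the connected set $\psi(\{r<|\zeta|<1\})$, where $r$ is close to $1$. Hence it extends $v$.

\smallskip\noindent\textbf{The interior of $K$.}
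The field $v$ is already defined on $K$ outside finitely many closed Jordan disks, with at most one in each component of $\Int K$. Let $\Omega$ be a component containing such a disk $E$. Fix $x\in\partial\Omega\setminus S$. The equations \eqref{coh} hold near all iterated preimages of $x$.

Suppose first that $v$ is defined on all of some component $\Omega'$ with $F^n(\Omega')=\Omega$. By descent, $V_n+(F^n)'v$ on $\Omega'$ defines a holomorphic vector field on $\Omega$. It agrees with $v$ near $x$, and hence on $\Omega\setminus E$.

Otherwise $\Omega$ has only finitely many iterated preimages. Each of them is completely invariant under some iterate. A polynomial has at most one bounded Fatou component with this property, so $F^{-1}(\Omega)=\Omega$. Thus $\Omega$ corresponds to an attracting or parabolic basin, and its orbits converge locally uniformly to a fixed point $\omega\in\overline\Omega$.

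Let $E'\subset\Omega$ be a closed Jordan disk that contains $F^n(E)$ for some $n$. The map
\[
F^n:\Omega\setminus F^{-n}(E')\longrightarrow\Omega\setminus E'
\]
is proper, and its source is disjoint from $E$. By descent, $v$ extends from a neighborhood of $\partial\Omega$ to $\Omega\setminus E'$.

If $\omega\in\partial\Omega$, we can take $E'$ disjoint from $E$. The two fields then agree on the connected set $\Omega\setminus(E\cup E')$, and together they extend $v$ to $\Omega$.

If $\omega\in\Omega$, we can take for $E'$ an arbitrarily small disk about $\omega$. So $v$ extends to $\Omega\setminus\{\omega\}$. In a Koenigs or B\"ottcher coordinate near $\omega$, equation \eqref{coh} gives
\[
|v(F(z))|\le\kappa\,|v(z)|+C\qquad\text{with }\kappa<1 .
\]
The forward images of a compact fundamental annulus cover a punctured neighborhood of $\omega$. Hence $v$ is bounded near $\omega$, and the singularity is removable.

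\smallskip
We now have a holomorphic vector field $v$ on $\Ch$. Each component of $\cD$ meets $J$, so $\dot F=v\circ F-F'v$ throughout $\cD$. Finally, \eqref{coh} shows that the values of $v$ along the orbit of a good point solve the linearized orbit equations. These equations have a unique solution, so $\dot z=v(z)$.
\end{proof}

\section{Bounded type and radial limits}

Let $\mathcal M$ be the field of meromorphic functions on $\D$, and let $\cN$ be the subfield of functions of bounded type.

\begin{lem}\label{nev}
A nonzero element of $\cN$ has finite, nonzero radial limits almost everywhere. An element of $\mathcal M$ that is algebraic over $\cN$ belongs to $\cN$.
\end{lem}
\begin{proof}
The first statement combines the theorems of Fatou and Riesz \cite[Chapter~II]{Gar81}. For the second, suppose that $a_0f^n+\dots+a_n=0$, where the $a_i$ are bounded and holomorphic and $a_0\ne0$. Then $a_0f$ is a root of a monic polynomial with bounded coefficients. So $a_0f$ is bounded, and $f\in\cN$.
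\end{proof}

\subsection{The field of a Beltrami disk}
Fix a mating $F$ and a Beltrami disk. Let $\cZ\subset K$ be the union of the grand orbits of the critical points of $F$ in $\cD$ and of the repelling cycles in $\cD$. This set is countable.

Choose an affine coordinate on $\Ch$ in which $\infty$ is neither in $\cZ$ nor a critical value of $R$. Choose coordinates on the spheres of $W$ in which all $R$-preimages of such points, and their $\eta$-images, are finite. On each sphere, write $R_\tau=a_\tau/b_\tau$ in lowest terms, with one coefficient equal to $1$. Let $\mathbb L\subset\mathcal M$ be the field generated over $\C$ by all these coefficients. Let $\Lb$ be its algebraic closure in $\mathcal M$.

\begin{lem}\label{algebraic}
The following functions belong to $\Lb$: the critical points and critical values of $R_\tau$; the points $z(\tau)$ for $z\in\cZ$, and their $R_\tau$-preimages; and the multipliers of the repelling cycles in $\cD$. These multipliers also belong to $\cN$.
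\end{lem}
\begin{proof}
The critical points of $R_\tau$ are roots of a nonzero polynomial over $\mathbb L$. Images and preimages of elements of $\Lb$ under $R_\tau$ and $\eta$ again lie in $\Lb$. The critical points of $F$ in $\cD$ have the form $R(\eta y)$ with $y$ critical for $R$. It remains to treat the cycles.

Lift a repelling cycle to points $y_i\in\fD$, $i\in\mathbb Z/n$. The functions $y_i(\tau)$ solve the system
\begin{equation}\label{system}
R_\tau(\eta y_i)=R_\tau(y_{i+1}),\qquad i\in\mathbb Z/n .
\end{equation}
Its Jacobian is invertible, since $R_\tau'(y_i)\neq0$ and the multiplier is not $1$. So every derivation of $\mathbb L(y_0,\dots,y_{n-1})$ over $\mathbb L$ vanishes, and the $y_i(\tau)$ are algebraic over $\mathbb L$. The multiplier is
\begin{equation}\label{mult}
\Lambda(\tau)=\prod_i\frac{(R_\tau\circ\eta)'(y_i(\tau))}{R_\tau'(y_i(\tau))}\in\Lb .
\end{equation}
Since $|\Lambda|>1$, its reciprocal is bounded.
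\end{proof}

\begin{theorem}\label{bounded}
For every Beltrami disk, $\Lb\subset\cN$.
\end{theorem}
\begin{proof}
Suppose not. By Lemma~\ref{nev}, the field $\Lb$ is then transcendental over $\Lb\cap\cN$. So it has a nonzero derivation $D$ that vanishes on $\Lb\cap\cN$. In particular, $D$ kills the constants and all the multipliers in Lemma~\ref{algebraic}.

We now regard $R$ as a rational map over $\Lb$, and let $DR$ be obtained by applying $D$ to its coefficients. The derivation $D$ is determined by its values on $\mathbb L$. Since $a$ and $b$ are coprime and one coefficient is $1$, it follows that $DR\ne0$ on some sphere. We will show that $DR=0$.

\smallskip\noindent\textbf{Step 1: the mating does not move.}
Fix $\tau_0\in\D$. We exclude the countably many poles of the coefficients, of the functions in Lemma~\ref{algebraic}, and of their images under $D$. Consider
\[
R_\e=\left.\frac{a+\e\,Da}{b+\e\,Db}\right|_{\tau=\tau_0},
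\qquad
F_\e=R_\e\circ\eta\circ R_\e^{-1},
\]
where we use the continuation of the inverse branch with values in $\widetilde\phi_{\tau_0}(\fD)$. This is a holomorphic deformation of the mating $F_{\tau_0}$.

Apply $D$ to \eqref{system}. We see that the numbers $(Dy_i)(\tau_0)$ solve the linearized system, so they are equal to $\dot y_i$. By \eqref{mult},
\[
\dot\Lambda=(D\Lambda)(\tau_0)=0
\]
for every repelling cycle. In the same way, $\dot z=(Dz)(\tau_0)$ for every good point $z$.

Theorem~\ref{rigid} now gives a vector field $v$. The three good points used to normalize $\phi_\tau$ are constant functions of $\tau$. So $v$ vanishes at three points, and $v=0$. Thus $\dot F=0$, and $\dot z=0$ for all good points.

This holds for all but countably many $\tau_0$. Therefore $Dz=0$ for every good point $z$. Also, the identity $F_\e\circ R_\e=R_\e\circ\eta$ and the equation $\dot F=0$ give
\begin{equation}\label{tangent}
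(DR,\;DR\circ\eta)=\xi\cdot\big(R',\;(R\circ\eta)'\big),\qquad \xi:=DR/R' .
\end{equation}
So $\xi$ is an $\eta$-invariant rational vector field on $W$ over $\Lb$. Its poles can only lie at critical points of $R$.

\smallskip\noindent\textbf{Step 2: the critical values do not move.}
Fix a sphere of $W$. Let $Q(z,w)$ be the irreducible polynomial with $Q(R,R\circ\eta)=0$ on that sphere, scaled so that one coefficient is $1$. Apply $D$ and $d/dy$ to this identity, and compare the results using \eqref{tangent}. We obtain
\[
(DQ)(R,R\circ\eta)=0 .
\]
So $DQ$ is a scalar multiple of $Q$, and the scaling forces $DQ=0$.

By Lemma~\ref{birational}, the degree of $Q$ in $w$ equals the degree of $R$ on the sphere. Hence each critical value $c$ of $R$ on the sphere is a root of the discriminant of $Q$ with respect to $w$. The discriminant is a nonzero polynomial in $z$ whose coefficients are killed by $D$. Therefore $Dc=0$.

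\smallskip\noindent\textbf{Step 3: the map $R$ does not move.}
Let $y_0$ be a critical point of local degree $m$, with critical value $c$. Write $R=c+(y-y_0)^mu(y)$, where $u(y_0)\neq0,\infty$. Since $Dc=0$, the function $DR$ vanishes to order at least $m-1$ at $y_0$. So $\xi$ has no poles.

A point $y\in Y$ is constant in $\tau$, is not critical for $R$, and maps to a good point $z$. Hence $(DR)(y)=Dz=0$, and $\xi(y)=0$. By the choice of $Y$, we get $\xi=0$. Thus $DR=0$, a contradiction.
\end{proof}

\subsection{Passing to the limit}
To control the interior of $K$ we use a simpler argument.

\begin{lem}\label{koebe}
Let $\phi_\tau$, $\tau\in\D$, be a holomorphic family of quasiconformal homeomorphisms of $\Ch$ that fix three points. Suppose that they are all conformal on one disk. Then $\tau\mapsto\phi_\tau(z)$ is of bounded type for every $z$, unless it is identically $\infty$.
\end{lem}
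\begin{proof}
Shrink the disk so that it omits the three fixed points. Choose a M\"obius coordinate $\zeta$ in which it is $\{|\zeta|>1\}$. Let $M_\tau$ be the M\"obius map such that $M_\tau\circ\phi_\tau=\zeta+O(1/\zeta)$ at $\zeta=\infty$. It depends holomorphically on $\tau$. By the area theorem,
\[
|M_\tau(\phi_\tau(z))|\le2\max(1,|\zeta(z)|).
\]
Applying this to the three fixed points shows that $M_\tau$ can be written with coefficients in $\cN$. Applying it to $z$ then proves the lemma.
\end{proof}

\begin{theorem}\label{limits}
Fix a mating $F$ and a Beltrami disk. For almost every $\theta$, the following hold as $\tau=re^{i\theta}$ and $r\to1$.
\begin{enumerate}
\item The maps $R_\tau$ converge uniformly to a rational map $R^\theta$ that has the same degree on each sphere of $W$. The critical points of $R_\tau$ converge, and distinct ones have distinct limits.
\item The maps $\phi_\tau$ converge on $\cZ$ to an injective map $\phi^\theta$. For $z\in\cZ$, the pair $(\phi^\theta(z),\phi^\theta(F(z)))$ lies on the curve $(R^\theta,R^\theta\circ\eta)(W)$.
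\item Each repelling cycle in $\cD$ converges to a cycle of holomorphic branches of $R^\theta\circ\eta\circ(R^\theta)^{-1}$. Its multiplier is the limit of $\Lambda(\tau)$. It is finite and is not a root of unity.
\item If $\mu_\tau=0$ on $\Int K$ for all $\tau$, then \textup{(2)} holds on $\cZ\cup\Int K$. The convergence is locally uniform on $\Int K$, and $\phi^\theta$ is conformal there.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{bounded} and Lemma~\ref{nev}, any countable set of nonzero elements of $\Lb$ has finite, nonzero radial limits at almost every $\theta$. We apply this to the following elements.
\begin{itemize}
\item The nonzero coefficients of $a_\tau$ and $b_\tau$, and the resultant of the corresponding homogeneous forms, on each sphere.
\item The nonzero functions in Lemma~\ref{algebraic}, and their nonzero differences.
\item The derivatives $R_\tau'(y_i(\tau))$ along the lifts of the repelling cycles.
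\item The functions $\Lambda^m-1$, for $m\geq1$.
\end{itemize}
The coefficients converge and the resultants have nonzero limits. This gives the uniform convergence in (1). The remaining elements give the other assertions about limits in (1)--(3). The relation in (2) passes to the limit because $W$ is compact.

For (4), Lemma~\ref{koebe} lets us add the functions $z(\tau)$, and their differences, for $z$ in a countable dense subset of $\Int K$. On $\Int K$, the maps $\phi_\tau$ omit the three normalizing points, so they form a normal family. They therefore converge locally uniformly, and the limit is not constant on any component. By Hurwitz's theorem, the limit is injective, and its image omits the points $\phi^\theta(z)$ for $z\in\cZ\cap J$.
\end{proof}

\section{The degenerate end}\label{end_sec}

In this section the Beltrami disk satisfies $\mu_\tau=\tau\mu_q$ on $\cT$, and is arbitrary on $K$. So the group side runs through the Teichm\"uller disk $X_\tau$.

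Orient each simple closed geodesic $c$ of $X$. Let $s_c$, $g$ and $n$ be as in (B3), and put $z_c=\psi(s_c)$. Only finitely many external rays land at a periodic point of $P$ \cite[\S18]{Mil06}. So by Lemma~\ref{basic}, for all but finitely many $c$, the point $z_c$ lies on a repelling cycle in $\cD$. For these curves, put
\[
\Lambda_c(\tau)=(F_\tau^n)'(z_c(\tau)).
\]
For the finitely many other curves, put $\Lambda_c=1$.

The next lemma is the familiar inequality of Bers and of Pommerenke--Levin--Yoccoz; compare \cite{Ber70,Hub93}.

\begin{lem}\label{yoccoz}
For all $\tau\in\D$, we have $0\le\log|\Lambda_c(\tau)|\le2\,\ell_{X_\tau}(c)$.
\end{lem}
\begin{proof}
Since $F_\tau$ is itself a mating, it suffices to treat $\tau=0$. Near $s_c$, the map $\psi$ conjugates $g$ to $F^n$. So it embeds the annulus $\D/\langle g\rangle$, of modulus $\pi/\ell_X(c)$, in the quotient torus of the repelling point $z_c$. This torus is $\C/(2\pi i\mathbb Z+L\mathbb Z)$, where $e^L=\Lambda_c$ and $L$ is the class of the core curve. The length--area inequality gives
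\[
\frac{\pi}{\ell_X(c)}\le\frac{2\pi\operatorname{Re}L}{|L|^2}\le\frac{2\pi}{\log|\Lambda_c|}.\qedhere
\]
\end{proof}

Write $\Lambda_c^\theta$ for the radial limit of $\Lambda_c$. By Theorem~\ref{limits}, it is the multiplier of the corresponding cycle of the limit, for almost every $\theta$ and all non-exceptional $c$.

\begin{theorem}\label{end}
There is a constant $M=M(k)$ with the following property. For almost every $\theta$, there are pants decompositions $C_n$ of $X$ such that $\log|\Lambda_c^\theta|\le M$ for all $c\in C_n$. Moreover, any sequence of curves $c_n\in C_n$ leaves every finite set and converges projectively to $\lambda_\theta$.
\end{theorem}
\begin{proof}
Let $I$ be a dyadic arc of the unit circle, with length $|I|<1/2$ and midpoint $e^{i\theta_I}$. Put $\tau_I=(1-|I|)e^{i\theta_I}$. By Bers' theorem on short pants decompositions \cite[Chapter~5]{Bus92}, the surface $X_{\tau_I}$ has a pants decomposition $C_I$ of total length at most a constant $b=b(k)$. The function
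\[
u_I=\sum_{c\in C_I}\log|\Lambda_c|
\]
is nonnegative and harmonic on $\D$. By Lemma~\ref{yoccoz}, $u_I(\tau_I)\le2b$.

A nonnegative harmonic function is at least the Poisson integral of its radial limits. On $I$, the Poisson kernel at $\tau_I$ is at least a universal constant times $1/|I|$. So there is a constant $M=M(k)$ such that the set
\[
E_I=\Big\{e^{i\theta}\in I:\ \lim_{r\to1}u_I(re^{i\theta})\le M\Big\}
\]
has measure at least $|I|/2$.

For each $\delta>0$, the union of the sets $E_I$ with $|I|<\delta$ fills at least half of every sufficiently short dyadic arc. By the Lebesgue density theorem, it has full measure. Hence almost every $e^{i\theta}$ lies in $E_{I_n}$ for a sequence of arcs with $|I_n|\to0$. Put $C_n=C_{I_n}$. Each term of $u_{I_n}$ is nonnegative, so $\log|\Lambda_c^\theta|\le M$ for all $c\in C_n$.

It remains to locate the curves. Put $r_n=1-|I_n|$ and $Y_n=X_{r_ne^{i\theta}}$. The surfaces $Y_n$ and $X_{\tau_{I_n}}$ are a bounded Teichm\"uller distance apart. Bounded hyperbolic length implies bounded extremal length \cite{Mas85}. So $\Ext_{Y_n}(c_n)$ is bounded for $c_n\in C_n$. On the other hand,
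\[
\Ext_{Y_n}(\lambda_\theta)=\frac{1-r_n}{1+r_n}\,\Ext_X(\lambda_\theta)\longrightarrow0 .
\]
Minsky's inequality \cite[Lemma~5.1]{Min93} now gives
\[
i(c_n,\lambda_\theta)^2\le\Ext_{Y_n}(c_n)\,\Ext_{Y_n}(\lambda_\theta)\longrightarrow0 .
\]
For all but countably many $\theta$, the contracted foliation has no saddle connections, so $\lambda_\theta$ is minimal and filling. For almost every $\theta$ it is uniquely ergodic \cite{KMS86}. For such $\theta$, every measured lamination that has zero intersection with $\lambda_\theta$ is a multiple of $\lambda_\theta$. It follows that $c_n$ leaves every finite set and converges projectively to $\lambda_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Theorems~\ref{limits} and~\ref{end} to the disk $\mu_\tau=\tau\mu_q$, which vanishes on $K$. The critical points of $P$ correspond to critical points of $F$ in $\cD$. By Lemma~\ref{basic}, all but finitely many repelling cycles of $P$ correspond to repelling cycles in $\cD$. So $\cZ$ contains the grand orbits named in (i).
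\end{proof}

\begin{proof}[Proof of Corollary~\ref{both}]
Let $\kappa:\Int K\to\C$ be the Koenigs map of the attracting fixed point, and let $e^L$ be its multiplier. Let $\nu$ be the pullback of $d\bar z/dz$ under $\log\kappa$, extended by zero outside $\Int K$. It is $F$-invariant. The coefficient $\sigma\nu$ defines the family $P_\sigma$. The logarithm of the new multiplier is $(L+\sigma\bar L)/(1-\sigma)$, and its real part is
\[
\frac{1-|\sigma|^2}{|1-\sigma|^2}\,\operatorname{Re}L .
\]
This tends to $0$ as $\sigma\to e^{i\alpha}\neq1$, so $P_\sigma$ tends to $\partial\mathcal H_d$.

For each fixed $\beta$, apply Theorems~\ref{limits} and~\ref{end} to the disk $\mu_\tau=\tau(\mu_q+e^{i\beta}\nu)$. This gives the conclusion for the pairs $(\alpha,\theta)=(\theta+\beta,\theta)$, for almost every $\theta$. Fubini's theorem completes the proof.
\end{proof}

\section{The role of the topology of the surface}

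The proof of Theorem~\ref{bounded} needs the mating to be algebraic. For closed surfaces it is transcendental \cite[Theorem~C]{LMM26d}, but Lemma~\ref{koebe} still applies if the filled Julia set of $P$ has interior. In that case, along almost every ray in any Teichm\"uller disk, the conjugacies converge to an injective map on that interior and on any prescribed countable set. The proof is that of Theorem~\ref{limits}(4).

Three problems remain open. The first is to treat dendrite Julia sets for closed surfaces. The second is to describe the exceptional directions in Theorem~\ref{A}. The third is to decide whether the maps $\phi_\tau\circ\psi$ converge uniformly on the circle. A positive answer to the last would give an analog, for these limits, of Mj's theorem on Cannon--Thurston maps \cite{Mj14}.

\end{document}
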